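# Every Boolean function is the sign of a polynomial with fewer than half of the monomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Donnell and Servedio conjectured that, for large $n$, every Boolean function of $n$ variables is the sign of a real polynomial with at most $\frac12 2^n$ monomials. We prove this with $(\frac12-c)2^n$ monomials, where $c>0$ is absolute. The previous bound was $\frac34 2^n$. For almost all functions we lower the bound from $0.617\cdot2^n$ to $0.247\cdot 2^n$. We also determine the typical weak threshold density up to a factor $O(n^2)$.

## 1. Introduction

The *threshold density* $\operatorname{dns}(f)$ of $f:\{\pm1\}^n\to\{\pm1\}$ is the least number of monomials in a real multilinear polynomial $p$ with $f(x)p(x)>0$ for all $x$. The *weak density* $\operatorname{wdns}(f)$ is defined in the same way, requiring only $fp\ge0$ and $p\ne0$. Put $N=2^n$.

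### Previous results

- **All functions.** O'Donnell and Servedio [OS], improving on Gotsman, proved $\operatorname{dns}(f)\le(1-1/O(n))N$. They conjectured that $\operatorname{dns}(f)\le N/2$ for every $f$ when $n$ is large. The best bound I know of is Oztop's $3N/4$ [Oz]; see also [OA].
- **Almost all functions.** The lower bound is $0.11N$, by counting (Saks [Sa]). The best upper bound I know of is Amano's $0.617N$ [Am].
- **Weak density.** Almost all $f$ have $\operatorname{wdns}(f)=O(N/n)$ [OS]. The lower bound recorded there is $\sqrt N$ up to factors polynomial in $n$.

The analogous question for the *degree* of a typical function was recently settled by Anthony [An]. That result concerns almost all functions and uses at least $N/2$ monomials.

### New results

**Theorem 1.** There is an absolute constant $c>0$ such that, for all sufficiently large $n$, every $f:\{\pm1\}^n\to\{\pm1\}$ satisfies $\operatorname{dns}(f)\le(\frac12-c)2^n$.

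**Theorem 2.** A uniformly random $f$ satisfies $\operatorname{dns}(f)\le0.247\cdot2^n$ with probability $1-o(1)$.

**Theorem 3.** A uniformly random $f$ satisfies $\operatorname{wdns}(f)>2^n/(200n^3)$ with probability $1-o(1)$.

Theorem 1 proves the O'Donnell–Servedio conjecture. The constant $c$ given by the proof is very small, and the optimal constants in Theorems 1 and 2 remain open.

### The idea

McCoy and Tropp [MT] analyse convex demixing by asking when a randomly rotated cone meets a fixed cone. They attach a normalized dimension to each cone and show that the transition occurs when the two numbers sum to one. An orthant has normalized dimension $1/2$, and a subspace of dimension $\rho N$ has $\rho$.

Sign representation is a problem of the same form: a span of monomials must meet the orthant $\{p:fp>0\}$. If the span were in Haar-random position, every $\rho>1/2$ would suffice for every orthant.

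No random rotation is available here, so the kinematic formula used in [MT] does not apply. Instead we select monomials at random and construct an approximate intersection point by a contractive iteration. At density $\frac12+O(m)$ this point has margin $m$. Its coefficients are approximately Gaussian, so many of them are small. Rounding these removes a fraction $Cm$ of all monomials, for any fixed $C$, at a cost of only $O(m^{3/2})$ in the margin. This takes the density below $1/2$.

The iterations are instances of orthogonal approximate message passing [MP], used to construct a fixed point as in Bolthausen [Bo]. Gaussian behaviour of such iterations is known for Hadamard matrices with random signs [DLS] and for punctured Hadamard matrices [GJKP]. We need it in the presence of an arbitrary deterministic sign pattern $f$. Section 3 proves it directly, using the contraction method familiar from [NP].

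### Notation

Identify both the cube and the set of monomials with $\Gamma=\mathbb F_2^n$. Let $H(x,\xi)=N^{-1/2}(-1)^{x\cdot\xi}$, a symmetric orthogonal matrix. The number of monomials of $p\in\mathbb R^\Gamma$ is $|\operatorname{supp}Hp|$.

Write $\operatorname{avg}_x=N^{-1}\sum_x$ and $|v|_2^2=\operatorname{avg}_x v(x)^2$. Products and scalar functions act on vectors coordinatewise. For a random variable $Z$, put $\|Z\|_2=(\mathbb EZ^2)^{1/2}$. The letter $G$ denotes a standard Gaussian, with density $\phi$ and distribution function $\Phi$.

## 2. Repairing a small error

Integrating the tail shows that if $\mathbb P(|Z|>z)\le2e^{-2z^2/w^2}$ for all $z>0$, then
$$\mathbb E(|Z|-a)_+^2\le w^2e^{-2a^2/w^2}\qquad(a\ge0).\tag{1}$$

The next lemma is a crude form of sparse trigonometric approximation in the uniform norm; compare [DT].

**Lemma 4.** Let $0<\delta\le1$. If $|(1-fp)_+|_2\le\delta^2/240$, then $\operatorname{dns}(f)\le|\operatorname{supp}Hp|+\delta N$.

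*Proof.* Given a vector $v$ and $\beta,a\in(0,1)$, form $q$ by keeping each coefficient of $Hv$ independently with probability $\beta$ and dividing it by $\beta$. By Hoeffding's inequality, (1) applies to each coordinate of $v-q$ with $w=|v|_2/\beta$. Put $v'=\operatorname{sgn}(v-q)(|v-q|-a)_+$. By Markov's inequality, some outcome satisfies
$$|\operatorname{supp}Hq|\le3\beta N,\qquad \|v-q-v'\|_\infty\le a,\qquad |v'|_2\le2we^{-a^2/w^2}\le\frac{2|v|_2^3}{\beta^3a^2}.$$

Start from $v_1=f(1-fp)_+$, so that $f(p+v_1)\ge1$. Apply this step to $v_j$ with $\beta_j=\delta2^{-j}/3$ and $a_j=2^{-j-1}$, obtaining $q_j$ and $v_{j+1}$. Inductively $|v_j|_2\le\delta^28^{-j}/30$, because this bound gives
$$\frac{2|v_j|_2^2}{\beta_j^3a_j^2}\le\frac{216\,\delta\,2^{-j}}{900}\le\frac18 .$$
Stop when $\|v_j\|_\infty<1/2$. The sum $q$ of the $q_j$ constructed has at most $\delta N$ monomials and satisfies $\|v_1-q\|_\infty<1$. Hence $f(p+q)>0$. ∎

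## 3. A Gaussian calculus for the Walsh matrix

All objects in this section are sequences indexed by $n$. Degrees and numbers of summands stay fixed, and implied constants do not depend on $n$ or on sites $x\in\Gamma$.

Let $I$ consist of one or two copies of $\Gamma$. Let $(\omega_i)_{i\in I}$ be independent, with a fixed two-point law of mean $0$ and variance $1$. The symbol $\omega=(\omega_x)_{x\in\Gamma}$ denotes the variables of either copy. By Bonami's inequality, all $L^q$ norms, $2\le q<\infty$, are comparable on polynomials of bounded degree in these variables. For a multilinear polynomial, $\partial_j$ extracts the coefficient of $\omega_j$.

### 3.1 Diffuse variables

For a tensor $A\in\mathbb R^{I^d}$ with $d\ge1$, put
$$Q[A]=\sum_{i_1,\dots,i_d\text{ distinct}}A(i_1,\dots,i_d)\,\omega_{i_1}\cdots\omega_{i_d}.$$
Then $\|Q[A]\|_2=O(\|A\|_{\rm HS})$, where $\|\cdot\|_{\rm HS}$ is the Euclidean norm of the entries.

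A *flattening* of a tensor is the matrix obtained by splitting its indices into two nonempty groups. Call $A$ *diffuse* if $\|A\|_{\rm HS}=O(1)$ and if its entries, and the operator norms of all its flattenings, are $O(N^{-1/2})$. Fixing one index of a diffuse tensor leaves a slice of HS norm $O(N^{-1/2})$.

A *diffuse variable* is a finite sum $Z=\sum_rQ[A_r]$ with each $A_r$ diffuse. Put $Z^{\diamond0}=1$ and
$$Z^{\diamond k}=\sum_{r_1,\dots,r_k}Q[A_{r_1}\otimes\dots\otimes A_{r_k}].$$
This is $Z^k$ with every monomial containing a repeated index discarded. The slice bound gives, for every $j\in I$,
$$\|\partial_jZ^{\diamond k}\|_2=O(N^{-1/2}).\tag{2}$$
Let $\mathrm{He}_k(z;\sigma^2)$ be the Hermite polynomials, defined by $\mathrm{He}_0=1$ and $z\,\mathrm{He}_k=\mathrm{He}_{k+1}+k\sigma^2\mathrm{He}_{k-1}$.

**Lemma 5.** If $Z$ is diffuse with variance $\sigma^2$, then $\|\mathrm{He}_k(Z;\sigma^2)-Z^{\diamond k}\|_2=O(N^{-1/2})$ for every fixed $k$.

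*Proof.* By induction and Bonami's inequality it suffices to show
$$Z^{\diamond k}Z=Z^{\diamond(k+1)}+k\sigma^2Z^{\diamond(k-1)}+O_{L^2}(N^{-1/2}).\tag{3}$$

For independent uniform signs $\epsilon_i$ we have $1_{i\ne j}=1-\mathbb E\epsilon_i\epsilon_j$. So deleting the entries where two given indices agree at most doubles each flattening norm. We may therefore assume that the tensors defining $Z$ vanish whenever two indices agree.

Take such tensors $A_1,\dots,A_k,B$. Let $A$ be $A_1\otimes\dots\otimes A_k$ with all entries having a repeated index deleted. By the slice bound, the deleted part has HS norm $O(N^{-1/2})$.

Expand $Q[A]Q[B]$ according to which indices of $B$ equal which indices of $A$. For each matched pair write $\omega_j^2=1+(\omega_j^2-1)$. Call the pair *contracted* or *retained* according to the summand chosen.

Since $A$ and $B$ vanish on repeated indices, the contracted indices can be summed freely. This produces a tensor $C$ in the remaining indices. The corresponding term is a sum over distinct indices of $C$ times a product of independent, bounded, centred variables. Its $L^2$ norm is therefore $O(\|C\|_{\rm HS})$. There are four cases.

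1. *Nothing is matched.* The term is $Q[A_1\otimes\dots\otimes A_k\otimes B]$.
2. *Some pair is retained.* Slicing along that index gives $\|C\|_{\rm HS}^2\le\sum_j\|A^{(j)}\|_{\rm HS}^2\|B^{(j)}\|_{\rm HS}^2=O(1/N)$.
3. *No pair is retained, and some but not all indices of $B$ are contracted.* Then $\|C\|_{\rm HS}$ is at most $\|A\|_{\rm HS}$ times a flattening norm of $B$, which is $O(N^{-1/2})$.
4. *All indices of $B$ are contracted.* Replace $A$ by the full tensor product, at cost $O(N^{-1/2})$.
   - If $B$ is matched to a proper subset of the indices of one $A_r$, a flattening norm of $A_r$ gives $\|C\|_{\rm HS}=O(N^{-1/2})$.
   - If $B$ is matched partly to $A_r$ and partly to other factors, then $C$ is the matrix product of $A_r$, a flattening of $B$, and the tensor product of the other factors. Again $\|C\|_{\rm HS}=O(N^{-1/2})$.
   - Otherwise $B$ is matched bijectively to one $A_r$. These terms sum to $\mathbb E\big[Q[A_r]Q[B]\big]\;Q\big[\bigotimes_{s\ne r}A_s\big]$.

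Summing over the tensors that define $Z$ gives (3). ∎

Since $\mathbb EZ^{\diamond k}=0$ for $k\ge1$, the moments of a diffuse variable are Gaussian up to $o(1)$. Linear combinations of diffuse variables are diffuse. The method of moments and (2) therefore give the following.

**(G)** *A fixed number of diffuse variables are asymptotically jointly Gaussian, both in moments and in quadratic Wasserstein distance. Up to an $L^2$ error $o(1)$, they are independent of any single $\omega_j$.*

### 3.2 Diffuse fields

An array $T(x;i_1,\dots,i_d)$, with $x\in\Gamma$ and $d\ge1$, is *bounded* if every flattening of its $d+1$ indices has norm $O(1)$. In particular, $\|T(x;\cdot)\|_{\rm HS}=O(1)$. The array is *diffuse* if it is bounded and the tensors $T(x;\cdot)$ are diffuse uniformly in $x$.

Applying $H$ to the index $x$ preserves boundedness. Multiplying by a deterministic weight $w(x)=O(1)$ preserves both properties. The *join* of two arrays is $(T\vee U)(x;a,b)=T(x;a)U(x;b)$.

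**Lemma 6.** If $T,U$ are bounded and $\|w\|_\infty=O(1)$, then $T\vee U$ is bounded and $H\big(w\,(T\vee U)\big)$ is diffuse.

*Proof.* Consider a flattening $(x,a_1,b_1\mid a_2,b_2)$ of the join. By symmetry assume $a_2$ is nonempty. First apply, separately for each $x$, the matrix $U(x;b_1,b_2)$. Its norm is at most $\|U(x;\cdot)\|_{\rm HS}=O(1)$. Then apply the flattening $(x,a_1\mid a_2)$ of $T$. This proves boundedness.

At a site $\xi$, the second array is $\sum_x\theta(x)T(x;a)U(x;b)$, where $\theta(x)=H(\xi,x)w(x)=O(N^{-1/2})$. Consider a flattening $(a_1,b_1\mid a_2,b_2)$. Either $a_1,b_2$ are both nonempty or $a_2,b_1$ are. By symmetry assume the former. The flattening is then the composition of three maps:

- the flattening $(a_1\mid x,a_2)$ of $T$;
- multiplication by $\theta$;
- the flattening $(x,b_1\mid b_2)$ of $U$.

Its norm is $O(N^{-1/2})$, and this also bounds the entries. ∎

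The weight $w$ in this lemma is arbitrary. This is what allows an arbitrary $f$ later.

A *diffuse field* is a random vector $g(x)=\sum_rQ[T_r(x;\cdot)]$, where the $T_r$ are finitely many diffuse arrays. The vector $\omega$ comes from an identity array, which is bounded. By (2), multiplying $g^{\diamond k}$ by $\omega$ amounts to joining with this array, up to an $L^2$ error $O(N^{-1/2})$ at each site. Thus, for a diffuse field $g$ and a bounded deterministic $w$:

**(D)** *The vectors $H(w\,g^{\diamond k})$ for $k\ge2$, and $H(w\,\omega\,g^{\diamond k})$ for $k\ge0$, are diffuse fields up to an error $e$ with $\mathbb E|e|_2^2=O(1/N)$.*

The case $H(w\omega)$ follows directly from the definition, and the others follow from Lemma 6.

### 3.3 The rules

Define the seminorm $\|g\|_*=\limsup_n(\mathbb E|g|_2^2)^{1/2}$. Let $\mathcal G$ be the closure of the diffuse fields in this seminorm. Say that $g$ is *standard* if $g\in\mathcal G$ and $\operatorname{avg}_x|\mathbb Eg(x)^2-1|\to0$.

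**Proposition 7.** Let $w$ and $y$ be bounded deterministic vectors.

**(a)** Let $g,g'\in\mathcal G$. For each $x$ there is, on an extended probability space, a centred Gaussian pair $(G_x,G'_x)$ independent of $\omega_x$, such that
$$\operatorname{avg}_x\mathbb E\big[(g(x)-G_x)^2+(g'(x)-G'_x)^2\big]\to0.$$
In particular, $\|\omega g\|_*=\|g\|_*$. For standard fields the Gaussians may be taken to have variance one.

**(b)** Let $g$ be standard and $\psi$ Lipschitz. Then $H(w\,\omega\,\psi(g))\in\mathcal G$. If $\mathbb E\psi(G)=\mathbb EG\psi(G)=0$, then also $H(w\,\psi(g))\in\mathcal G$.

**(c)** Let $h\in\mathcal G$. Then $g=H(\omega(y+h))\in\mathcal G$, and
$$\operatorname{avg}_x\big|\mathbb Eg(x)^2-|y|_2^2-\mathbb E|h|_2^2\big|\to0.$$

**(d)** The empirical distribution of the coordinates of a standard field converges weakly, in probability, to the law of $G$.

*Proof.* (a) For diffuse fields this is (G). It holds uniformly in $x$ because it holds along every sequence of sites. The general case follows by approximation, and the last assertion by rescaling the Gaussians.

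(b) Approximate $g$ within $\varepsilon$ by a diffuse field. Divide each coordinate by its standard deviation if that is at least $1/2$, and replace it by zero otherwise. This gives a diffuse field $\tilde g$ with $\|g-\tilde g\|_*=O(\varepsilon)$. It has variance one on a set $S$ and vanishes elsewhere, and $\limsup|S^c|/N=O(\varepsilon^2)$.

Choose a truncation $P=\sum_kc_k\mathrm{He}_k(\cdot\,;1)$ of the Hermite expansion of $\psi$ with $\|\psi(G)-P(G)\|_2\le\varepsilon$. By the Lipschitz property, (G) and Lemma 5,
$$\Big\|\psi(g)-1_S\sum_kc_k\,\tilde g^{\diamond k}\Big\|_*=O(\varepsilon),\tag{4}$$
with a constant depending only on $\psi$. Now apply (D). The additional hypothesis on $\psi$ says that $c_0=c_1=0$.

(c) By approximation assume that $h$ is diffuse. Membership in $\mathcal G$ follows from (D).

Put $u=y+h$ and $M_{\xi\eta}=\mathbb E[\omega_\xi\omega_\eta u(\xi)u(\eta)]$. By (2), $M_{\xi\xi}=y(\xi)^2+\mathbb Eh(\xi)^2+o(1)$. Since $H(x,\xi)^2=1/N$, the diagonal of $M$ contributes $|y|_2^2+\mathbb E|h|_2^2+o(1)$ to every $\mathbb Eg(x)^2=(HMH)_{xx}$.

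For $\xi\ne\eta$, expand $u(\xi)$ and $u(\eta)$ in the two variables $\omega_\xi,\omega_\eta$. Each nonvanishing term contains either a mixed second derivative or two first derivatives. Hence, by (2),
$$|M_{\xi\eta}|=O\big(N^{-1}+\|\partial_\xi\partial_\eta h(\xi)\|_2+\|\partial_\xi\partial_\eta h(\eta)\|_2\big).$$
Since the degree is bounded,
$$\sum_\eta\|\partial_\eta\partial_\xi h(\xi)\|_2^2=O(\|\partial_\xi h(\xi)\|_2^2)=O(1/N).$$
So the off-diagonal part $M'$ has $\|M'\|_{\rm HS}=O(1)$. It follows that $\operatorname{avg}_x|(HM'H)_{xx}|=O(N^{-1/2})$.

(d) The covariance matrix of a diffuse field has bounded operator norm, by the flattenings $(x\mid i_1,\dots,i_d)$. So all but $o(N^2)$ pairs of coordinates have covariance at most $N^{-1/4}$ in absolute value. By (G), these pairs are asymptotically independent. The empirical average of a bounded Lipschitz function therefore has variance $o(1)$. This passes to $\mathcal G$ by approximation, and (a) identifies the mean. ∎

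## 4. Proof of Theorem 1

**Proposition 8.** There is an absolute constant $c_0>0$ with the following property. Fix $m\in(0,1/100]$, $r\in(0,1]$ and $\delta>0$. For all large $n$ and every $f$, there are $p\in\mathbb R^\Gamma$ and sets $B\subseteq\Lambda\subseteq\Gamma$ such that:

1. $\operatorname{supp}Hp\subseteq\Lambda$ and $|\Lambda|\le(\frac12+3m)N$;
2. $|(m-fp)_+|_2\le\delta$;
3. $|B|\ge c_0rN$, and $|Hp(\xi)|\le r$ for all $\xi\in B$.

*Proof.* It suffices to treat an arbitrary deterministic sequence $f=f_n$.

**Step 1: the random subspace.** Put
$$\kappa=\mathbb E|G|=\sqrt{2/\pi},\qquad\mu=\kappa+m,\qquad\lambda=(1+2\kappa m+m^2)^{-1/2},\qquad\rho=\frac1{1+\lambda^2}.$$
Then $\lambda,\mu<1$ and $\frac12<\rho\le\frac12+m$. Also
$$\lambda^2(\mu^2+1-\kappa^2)=1,\qquad\kappa\le\lambda\mu\le1.\tag{5}$$

Let $R$ contain each $\xi\in\Gamma$ independently with probability $\rho$. Define $\omega$ by $1_R/\rho=1+\lambda\omega$. Its coordinates have mean zero and variance one.

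Let $F=Hf$, so that $|F|_2=1$. Let $\Omega$ consist of the $\lceil mN\rceil$ frequencies where $|F|$ is largest. Set $y=F$ outside $\Omega$. On $\Omega$, let $y$ be the nonnegative constant for which $|y|_2=1$. Then $\|y\|_\infty\le m^{-1/2}$.

Put $\Lambda=R\cup\Omega$. It has size at most $(\frac12+3m)N$ with probability $1-o(1)$.

**Step 2: meeting the orthant.** Define
$$g^0=H(\omega y),\qquad h^t=H\big(f\,(|g^t|-\kappa)\big),\qquad g^{t+1}=\lambda H\big(\omega(\mu y+h^t)\big).$$

The field $g^0$ is standard. Suppose $g^t$ is standard. The function $|z|-\kappa$ is even with Gaussian mean zero, so $h^t\in\mathcal G$ by Proposition 7(b). By (a), $\mathbb E|h^t|_2^2\to1-\kappa^2$. By (c) and (5), $g^{t+1}$ is standard. Thus every $g^t$ is standard.

By (a), for $t\ge1$,
$$\|g^{t+1}-g^t\|_*=\lambda\|h^t-h^{t-1}\|_*\le\lambda\|g^t-g^{t-1}\|_*.$$
Hence $\|g^{t+1}-g^t\|_*\le2\lambda^t$.

Put $p^t=g^{t+1}+f(|g^t|+m)$. Since $fg^t+|g^t|\ge0$, we have $fp^t\ge m-|g^{t+1}-g^t|$. Therefore
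$$\|(m-fp^t)_+\|_*\le2\lambda^t.\tag{6}$$
Moreover,
$$Hp^t=\lambda\omega(\mu y+h^t)+h^t+\mu F=\rho^{-1}1_R\,(\mu y+h^t)+\mu(F-y),\tag{7}$$
which is supported in $\Lambda$.

**Step 3: the coefficients fluctuate.** Fix $t\ge1$. Let $\Pi_k$ denote orthogonal projection onto homogeneous multilinear polynomials of degree $k$ in $\omega$, applied at each site. It commutes with $H$. Write $\approx$ when the difference has seminorm zero.

By (2), $\omega h^{t-1}$ is a limit of polynomials having only terms of degree at least two. Thus $\Pi_1g^t\approx\lambda\mu g^0$.

Apply (4) to $g^t$ with $\psi(z)=|z|-\kappa$, whose second Hermite coefficient is $\kappa/2$. We have $\Pi_2\tilde g^{\diamond k}=0$ for $k\ge3$, and $\Pi_2\tilde g^{\diamond2}=(\Pi_1\tilde g)^{\diamond2}$. The map $Z\mapsto Z^{\diamond2}$ is Lipschitz in $L^2$ on linear forms of variance at most one. Letting $\varepsilon\to0$ gives
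$$\Pi_2h^t\approx\tfrac\kappa2(\lambda\mu)^2\,q,\qquad q=H\big(f\,(g^0)^{\diamond2}\big).$$
Explicitly,
$$q(\xi)=\frac1N\sum_{\eta\ne\zeta}\omega_\eta\omega_\zeta\,y(\eta)y(\zeta)\,F(\xi+\eta+\zeta).$$

Let $\nu$ be the law of $\eta+\zeta$, where $\eta,\zeta$ are independent with distribution $y^2/N$. Then $\nu(0)\le1/(mN)$ and
$$\mathbb Eq(\xi)^2=2\sum_{\theta\ne0}\nu(\theta)F(\xi+\theta)^2.$$

For each $\theta\neq0$, at least half of all $\xi$ satisfy $|F(\xi+\theta)|\ge|F(\xi)|$. So the quantity
$$\nu\{\theta\ne0:|F(\xi+\theta)|\ge|F(\xi)|\}$$
has average at least $\frac12-o(1)$ over $\xi$. It is therefore at least $\frac14$ for a fraction $\frac13-o(1)$ of all $\xi$. For these $\xi$ we have $\|q(\xi)\|_2\ge|F(\xi)|/\sqrt2$.

Let $G_\xi$ be the Gaussians coupled to $h^t$ in Proposition 7(a), and let $\sigma_\xi$ be their standard deviations. We have
$$\|h^t(\xi)\|_2\ge\|\Pi_2h^t(\xi)\|_2,\qquad\frac{\kappa^3}{2\sqrt2}>\frac16,\qquad\operatorname{avg}_\xi\sigma_\xi^2\to1-\kappa^2<0.4.$$
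Since $\frac13-\frac1{10}-m>\frac15$, for large $n$ at least $N/5$ frequencies satisfy
$$\xi\notin\Omega,\qquad\sigma_\xi\le2,\qquad|F(\xi)|\le6\sigma_\xi+r/8.\tag{8}$$

**Step 4: many coefficients are small.** For $\xi$ as in (8), choose $b\in[-6,6]$ with $|\mu F(\xi)+b\sigma_\xi|\le r/8$. Then
$$\mathbb P\big(|\mu F(\xi)+G_\xi|\le r/4\big)\ge\mathbb P\big(|G-b|\le r/16\big)\ge r\phi(7)/8.$$
The event $\xi\in R$ is independent of $G_\xi$ and has probability at least $1/2$. Also $\operatorname{avg}_\xi\mathbb P(|h^t(\xi)-G_\xi|>r/4)\to0$.

Let $B=\{\xi\in R:|Hp^t(\xi)|\le r\}$ and $c_0=\phi(7)/200$. By (7), for large $n$,
$$\mathbb E|B|/N\ge r\phi(7)/80-o(1)\ge2c_0r.$$
As $|B|\le N$, it follows that $\mathbb P(|B|\ge c_0rN)\ge c_0r$. This lower bound does not depend on $t$.

By (6) and Markov's inequality, we can fix $t$ so that property 2 fails with probability at most $c_0r/2$ for large $n$. Property 1 fails with probability $o(1)$. Some outcome therefore has all three properties. ∎

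*Proof of Theorem 1.* Let $m$ be a small absolute constant, specified below. Apply Proposition 8 with $r=10m/c_0$ and $\delta=m^3/1000$. Shrink $B$ to $\lceil10mN\rceil$ elements.

Take independent uniform signs $(\epsilon_\xi)$ and put
$$e=H(\epsilon\,1_B\,Hp).$$
The coefficient of $p+e$ at $\xi\in B$ vanishes when $\epsilon_\xi=-1$. So, with probability $1-o(1)$,
$$|\operatorname{supp}H(p+e)|\le(\tfrac12+3m-4.9m)N.$$

Each $e(x)$ is a Rademacher sum of variance at most $v=11mr^2=1100\,m^3/c_0^2$. By Hoeffding's inequality, (1) and Markov's inequality, with probability at least $1/2$,
$$\big|(|e|-m/2)_+\big|_2^2\le8v\exp\big(-m^2/(8v)\big).$$
The right side is exponentially small in $1/m$. Fix $m\le1/100$ so small that $r\le1$ and the right side is at most $\delta^2$.

Choose signs for which both events hold. Pointwise,
$$\big(m/2-f(p+e)\big)_+\le(m-fp)_++(|e|-m/2)_+.$$
So $p'=2(p+e)/m$ satisfies $|(1-fp')_+|_2\le4\delta/m=m^2/250$. Lemma 4, with parameter $m$, gives
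$$\operatorname{dns}(f)\le(\tfrac12-1.9m+m)N=(\tfrac12-0.9m)N.\qquad∎$$

## 5. Proof of Theorem 2

When $f$ is random, we can select the monomials inside the iteration. Put $s=0.69$, $u=1.16$ and
$$X(z)=m+(z+s)_+,\qquad Y(z)=\operatorname{sgn}(z)(|z|-u)_+,$$
where $m$ is chosen below. Gaussian integration by parts gives
$$\alpha:=\mathbb EGX(G)=\Phi(s)=0.7549\ldots,\qquad\rho:=\mathbb EGY(G)=2\Phi(-u)=0.2460\ldots.$$
In particular, $\alpha+\rho>1$. Also
$$\mathbb E(G+s)_+^2=(1+s^2)\Phi(s)+s\phi(s)=1.3312\ldots,$$
$$\mathbb EY(G)^2=2\big[(1+u^2)\Phi(-u)-u\phi(u)\big]=0.1048\ldots.$$

At $m=0$ we have
$$\frac{\alpha^2}{\mathbb EX(G)^2}+\frac{\rho^2}{\mathbb EY(G)^2}>0.427+0.576>1.$$
The second term is less than $1$, and the first tends to zero as $m\to\infty$. Fix $m>0$ for which the sum equals $1$.

Define $\bar X(z)=X(z)-\alpha z$ and $\bar Y(z)=Y(z)-\rho z$. Put $a=\|\bar X(G)\|_2$ and $b=\|\bar Y(G)\|_2$. Since $\mathbb EX(G)^2=\alpha^2+a^2$ and $\mathbb EY(G)^2=\rho^2+b^2$, the choice of $m$ says exactly that
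$$ab=\alpha\rho.\tag{9}$$

We use Section 3 with two blocks of uniform signs: the values of $f$, and an independent vector $\epsilon$. Define
$$g^0=H\epsilon,\qquad h^t=a^{-1}H\big(f\bar X(fg^t)\big),\qquad g^{t+1}=b^{-1}H\bar Y(h^t).$$

**All iterates are standard.** Consider the two transformations of the pair $(f,g^0)$ that translate both vectors, or multiply both by a character. Each preserves the joint law. Since $\bar Y$ is odd, they act on the iterates as follows:

- the first translates every $g^t$ and multiplies every $h^t$ by a character;
- the second multiplies every $g^t$ by a character and translates every $h^t$.

So the second moments of each iterate do not depend on the site.

Next, $f\bar X(fg)=\bar X_{\rm odd}(g)+f\bar X_{\rm even}(g)$. Both $\bar X_{\rm odd}$ and $\bar Y$ are orthogonal to $1$ and $z$ under the Gaussian measure. Starting from the standard field $g^0$, Proposition 7(b) shows inductively that each iterate lies in $\mathcal G$. Proposition 7(a) shows that its mean square tends to $1$. Hence each iterate is standard.

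**The iteration contracts.** Let $G,G'$ be jointly Gaussian with variance one and correlation $\gamma$. Expanding a Lipschitz function $\psi$ in Hermite polynomials and using $1-\gamma^k\le k(1-\gamma)$ gives
$$\mathbb E(\psi(G)-\psi(G'))^2\le\mathbb E\psi'(G)^2\;\mathbb E(G-G')^2.$$
Here $\mathbb E\bar X'(G)^2=\alpha(1-\alpha)$ and $\mathbb E\bar Y'(G)^2=\rho(1-\rho)$. By Proposition 7(a) and (9),
$$\|g^{t+1}-g^t\|_*^2\le\frac{(1-\alpha)(1-\rho)}{\alpha\rho}\,\|g^t-g^{t-1}\|_*^2.$$
The factor is less than one because $\alpha+\rho>1$.

**The polynomial.** Put $p^t=(a/\rho)HY(h^t)$. By Proposition 7(d), $|\operatorname{supp}Hp^t|/N\to\rho$ in probability. By (9),
$$p^t=aHh^t+\alpha g^{t+1}=fX(fg^t)+\alpha(g^{t+1}-g^t).$$
Since $X\ge m$, we obtain $\|(1-fp^t/m)_+\|_*\to0$ as $t\to\infty$.

Given $\eta>0$, choose $t$ so that, for large $n$, the vector $p^t/m$ satisfies the hypothesis of Lemma 4 with $\delta=0.0005$ with probability at least $1-\eta$. As $\rho+\delta<0.247$, we have $\operatorname{dns}(f)\le0.247N$ with probability at least $1-\eta-o(1)$. Since $\eta$ is arbitrary, the theorem follows. ∎

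## 6. Proof of Theorem 3

This proof is independent of the preceding sections. It uses Maurey's sampling argument, as in [BS].

Let $n\ge4$, and suppose $p\neq0$ has $k$ monomials and $fp\ge0$. Normalize so that $|p|_2=1$. The sum $L$ of the absolute values of the monomial coefficients is at most $\sqrt k$, so $\|p\|_\infty\le\sqrt k$.

There are at most $n$ levels $\ell=2^j$ with $\frac12\le\ell\le\sqrt k$, and
$$1\le\tfrac14+\sum_\ell4\ell^2\,|\{|p|\ge\ell\}|/N.$$
So some level satisfies $|\{|p|\ge\ell\}|\ge N/(6n\ell^2)$.

Put $M=\lceil8kn/\ell^2\rceil\le9kn/\ell^2$. Sample $M$ monomials of $p$ independently, with probabilities proportional to the absolute values of their coefficients. Attach the signs of those coefficients, and let $q$ be the sum. Hoeffding's inequality gives
$$\mathbb P\big(|Lq(x)/M-p(x)|\ge\ell/2\big)\le2e^{-n}.$$
By a union bound, some outcome has $\|Lq/M-p\|_\infty<\ell/2$.

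On $S=\{|Lq/M|>\ell/2\}$ we then have $f=\operatorname{sgn}q$. The set $S$ contains $\{|p|\ge\ell\}$. If $k\le N/(200n^3)$, it follows that
$$|S|\ge\frac{NM}{54kn^2}\ge3nM.$$

Since $q$ is integer-valued, $S=\{|q|\ge j\}$ for some $j\in\{1,\dots,M\}$. For each $M$ there are at most $M(2N)^M\le(4N)^M$ pairs $(q,j)$. A random $f$ agrees with $\operatorname{sgn}q$ on a given $S$ with probability $2^{-|S|}$. Therefore
$$\mathbb P\Big(\operatorname{wdns}(f)\le\frac N{200n^3}\Big)\le\sum_{M\ge1}\big(4N\cdot2^{-3n}\big)^M=o(1).\qquad∎$$
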